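# A short proof of the Dinur–Liu–Zhang theorem on Reed–Solomon codes over coset complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinur, Liu and Zhang constructed symmetric LDPC codes with the multiplication property by placing Reed–Solomon codes on the edges of a coset complex. They proved that these codes are locally testable at low degree. The longest part of their proof determines the code seen at a vertex, by nested inductions with binomial determinants. We give a short, self-contained proof of their main theorem in which a two-paragraph differencing argument replaces this computation. For large $q$, the proof extends the testable range from degree $q/4$ to nearly $q/3$. One further lemma extends it from primes to prime powers.

## 1. Introduction

### The codes

Let $\mathbb F=\mathbb F_q$, $n=9m$ and $\mathcal R=\mathbb F[t]/(\varphi)$, where $\deg\varphi=m$. Dinur, Liu and Zhang [DLZ] take $\varphi$ primitive and $3\nmid q^m-1$. We need only that $t$ is a unit and $\mathcal R=\mathbb F[t^3]$. This holds in their setting and can be arranged for every $m$ (Section 2).

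Throughout, $\{i,j,k\}=\{1,2,3\}$ when these letters denote types, and types are taken modulo 3. Let $U_{ij}$ be the $3\times3$ matrix units, and put
$$h_i(s)=I+st\,U_{i,i+1},\qquad H_i=\{h_i(s):s\in\mathbb F\},\qquad K_k=\langle H_i,H_j\rangle .$$
Let $G=\langle H_1,H_2,H_3\rangle$ and $N=|G|$. Call a coset $gH_i$ an *$i$-line* and a coset $gK_k$ a *$k$-star*.

The complex $\mathcal X_n$, a variant of that of Kaufman and Oppenheim [KO], has the stars as vertices and the sets $\{gK_1,gK_2,gK_3\}$ as triangles. The code is
$$C_d=\{f:G\to\mathbb F\ \mid\ s\mapsto f(gh_i(s))\text{ has degree}\le d\text{ for all }g,i\}.$$
Up to renumbering the types, this is the code $C_{n,d}$ of [DLZ].

**Theorem 1.** *Let $q$ be a prime power and $0\le d<q$. Put $\delta=1-d/q$ and $\lambda=q^{-1/2}$.*

1. **Complex.** *$\mathcal X_n$ is a connected 3-partite complex, constructible in time $\mathrm{poly}(N)$, with $N\ge q^{n/3}$ triangles. Each vertex link is a $q$-regular bipartite graph on $2q^2$ vertices with normalized second eigenvalue $\lambda$. The inclusion $G\subset\mathcal R^{3\times3}\cong\mathbb F^n$ maps the triangles containing any edge onto an affine line.*

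2. **Rate.** *$\dim C_d$ is at least the dimension of the Reed–Muller code of degree $d$ in $n/3$ variables. Also $\dim C_d\ge(3(d+1)/q-2)N$, which is linear in $N$ for $d>2q/3$.*

3. **Distance.** *If $d<q-3\sqrt q$, the relative distance is at least $\delta(\delta-\lambda)(\delta-3\lambda)$.*

4. **LDPC, multiplication, symmetry.** *$C_d$ is defined by checks of length $d+2$, satisfies $C_d\odot C_{d'}\subseteq C_{d+d'}$, and is invariant under a transitive group.*

5. **Local testability.** *Let $0<\eta\le1/20$, let $q\ge200\eta^{-6}$ be prime, and suppose $3d\le(1-5\eta)q$. Pick $d+2$ distinct random points on a random line, and accept if the values of $f$ there fit a polynomial of degree at most $d$. This test accepts all codewords and rejects every $f$ with probability at least*
$$\operatorname{dist}(f,C_d)/(18q^5).$$
*Taking $\eta=1/20$, this holds for every prime $q\ge2^{34}$ and every $d\le q/4$.*

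### Previous results

Parts 1–4, and testability for prime $q$ and $d<q/4$, are Theorems 1.1 and 1.3 of [DLZ]. Numbering and constants refer to the arXiv version.

Their statement gives no lower bound on $q$, but their proof needs one. It feeds their Corollary 5.3 into their Theorem 5.5, which requires
$$q^{-1/2}<\frac{\delta^2}{128}\min\Big\{\Big(\frac{q-4d}{5q}\Big)^3,\Big(\frac{\delta}{16}\Big)^3\Big\}.\tag{$*$}$$
This forces $q>2^{38}$ and $d<q/4-6q^{5/6}$. So Theorem 1 covers every pair $(q,d)$ that their proof covers, and it closes the gap below $q/4$. For the finitely many primes below $2^{34}$, neither proof gives soundness independent of $n$, and I make no such claim.

I know of no other proof of testability for these codes. General local-to-global theorems, such as those of First and Kaufman [FK], take the local analysis as a hypothesis. Li [Li] and Gay and Jeronimo [GJ] recently obtained multiplicative locally testable codes of constant rate, using different codes. Li also shows that the vertex codes of [DLZ] lack the required agreement property once $d\ge(q-1)/2$.

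### What is new

The plan is that of [DLZ]: analyse one star by the error-locator method of Polishchuk and Spielman [PS], then pass to the whole complex by local correction [KKL, EK, DELLM]. The simplifications are these.

* **The vertex code is never computed.** Section 4.2 of [DLZ], with its binomial determinants, nested case analyses and exact dimension formula, is replaced by Lemmas 3 and 4 and a count of monomials.
* **The division step is shorter and sharper.** The change of variable in Lemma 3 also bounds the resultant, which gives $q/3$. In the range $(*)$, resultants can be avoided altogether (Section 6.1).
* **The local-to-global step is one second-moment inequality** for three averaging operators.

Sections 2–5 are the complete proof. They use only textbook facts: unique factorization, Gauss's lemma, Sylvester's resultant and the Schwartz–Zippel lemma. Section 6 is optional; it also proves part 5 for prime powers.

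## 2. The complex and the elementary properties

**The ring.** For $m=1$ take $\varphi$ primitive; the requirements are immediate. For $m\ge2$ and $\varphi$ primitive, $t^3$ has order at least $(q^m-1)/3$. Unless $q=m=2$, this exceeds $q^{m/2}-1$, so $t^3$ lies in no proper subfield. If $q=m=2$, take $\varphi=t^2+1$, so that $t^3=t$.

**Stars.** For $(i,j,k)$ in cyclic order, write $[x,y,z]=I+xtU_{ij}+ytU_{jk}+zt^2U_{ik}$. Then
$$[x,y,z]\,h_i(s)=[x+s,y,z],\qquad [x,y,z]\,h_j(s)=[x,y+s,z+xs].$$
Hence $K_k=\{[x,y,z]:x,y,z\in\mathbb F\}$, and a choice of coset representative identifies each star with $\mathbb F^3$. Put
$$w=xy-z.$$
The star contains $q^2$ lines of each of two kinds:

* *rows*, on which $x$ varies and $(y,z)$ is fixed;
* *columns*, on which $y$ varies and $(x,w)$ is fixed.

Comparing matrix entries gives $K_i\cap K_j=H_k$ and $K_1\cap K_2\cap K_3=\{I\}$. So triangles correspond to elements of $G$, and edges correspond to lines. Each $k$-line lies in exactly two stars, one of type $i$ and one of type $j$. The complex is connected because the $K_k$ generate $G$, and breadth-first search constructs it.

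**Links.** The link of a vertex joins row $(y,z)$ to column $(x,w)$ when $z+w=xy$. Two distinct rows have one common neighbour if their $y$-coordinates differ, and none otherwise. So the biadjacency matrix $B$ satisfies
$$BB^{\mathsf T}=qI+J-J',$$
where $J$ is the all-ones matrix and $J'$ indicates equal $y$-coordinates. Orthogonally to the constants, its eigenvalues are $0$ and $q$. The second singular value of $B/q$ is therefore $\lambda$.

**Size.** Let $S^{\pm}$ be the additive group of those $r\in\mathcal R$ for which $I+rU_{i,i\pm1}\in G$ for all $i$. The commutator of $I+rU_{ij}$ and $I+r'U_{jk}$ is $I+rr'U_{ik}$. Hence $S^+S^+\subseteq S^-$ and $S^-S^-\subseteq S^+$.

We have $\mathbb Ft\subseteq S^+$. If $r\in S^+$, then $rt,t^2\in S^-$, so $rt^3\in S^+$. Thus $S^+=t\,\mathbb F[t^3]=\mathcal R$, and then $S^-=\mathcal R$. In particular, $G$ contains all $q^{n/3}$ upper unitriangular matrices. Finally, $s\mapsto gh_i(s)=g+s\,tgU_{i,i+1}$ is an affine line. This proves part 1.

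**Rate.** Every polynomial of degree at most $d$ in the $n/3$ coordinates above the diagonal restricts to a codeword. Distinct polynomials already differ on the unitriangular matrices. For the second bound, each of the $3N/q$ lines imposes $q-d-1$ linear constraints. This proves part 2.

**Part 4.** A function on a line has degree at most $d$ exactly when every $d+2$ of its values fit such a polynomial. A product of functions of degrees at most $d$ and $d'$ has degree at most $d+d'$. Left multiplication by $G$ is transitive and permutes the parametrized lines.

## 3. Expansion and distance

Give real functions on $G$ the inner product $\langle u,v\rangle=\mathbb E[uv]$. Let $A_k$ be the orthogonal projection that averages over each $k$-star.

Suppose $u$ is constant on $i$-lines and $v$ is constant on $j$-lines. The singular value bound in each $k$-star, followed by Cauchy–Schwarz, gives
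$$\langle u,v\rangle\le\langle A_ku,A_kv\rangle+\lambda\,\|u-A_ku\|\,\|v-A_kv\|.\tag{1}$$
If $\chi_i$ and $\chi_j$ are indicators of unions of $i$-lines and of $j$-lines, the same bound in a single star and AM–GM give, pointwise,
$$A_k(\chi_i\chi_j)\le r_k^2+\lambda r_k,\qquad\text{where } r_k=\tfrac12A_k(\chi_i+\chi_j).\tag{2}$$

The next lemma is Oppenheim's trickling-down argument [O], together with a swap-walk bound as in [DD, AJT].

**Lemma 2.**

(a) *If $u$ is constant on $i$-stars and $v$ on $j$-stars, then $\langle u,v\rangle\le\mathbb Eu\,\mathbb Ev+2\lambda\|u\|\|v\|$.*

(b) *If $v$ is constant on $k$-lines, then $\|A_kv\|^2\le(\mathbb Ev)^2+9\lambda^2\|v\|^2$.*

*Proof.* We may assume that all functions have mean zero.

(a) Let $\theta$ be the maximum of $\langle u,v\rangle$ over such unit vectors and all $i\ne j$. Then $0\le\theta<1$, since $K_i$ and $K_j$ generate $G$. For a maximizing pair, $\alpha=\|A_ku\|$ and $\alpha'=\|A_kv\|$ are at most $\theta$. By (1), with $i$ and $j$ exchanged,
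$$\theta\le\alpha\alpha'+\lambda\sqrt{(1-\alpha^2)(1-\alpha'^2)}\le\alpha\alpha'+\lambda(1-\alpha\alpha')\le\theta^2+\lambda(1-\theta^2).$$
Subtracting $\theta^2$ and dividing by $1-\theta$ gives $\theta\le\lambda(1+\theta)\le2\lambda$.

(b) The function $u=A_kv$ is constant on $i$-lines, and $\|A_ju\|\le2\lambda\|u\|$ by (a). Applying (1) in the $j$-stars gives $\|u\|^2=\langle u,v\rangle\le3\lambda\|u\|\|v\|$. ∎

**Proof of part 3.** Let $0\ne f\in C_d$. Let $\chi_k$ and $\psi_k$ indicate the unions of the $k$-lines and of the $k$-stars, respectively, on which $f$ is not identically zero. Put $\beta=\sum_k\mathbb E\chi_k=\sum_k\mathbb Er_k$ and $\gamma=\sum_k\mathbb E\psi_k$.

In a $k$-star with $\psi_k=1$, the support of $f$ has density at least $\delta r_k$ and lies where $\chi_i\chi_j=1$. So (2) gives $r_k\ge\delta-\lambda$ there. Since $\chi_k\le\psi_i\psi_j$, Lemma 2(a) gives
$$(\delta-\lambda)\gamma\le\beta\le\sum_{i<j}\langle\psi_i,\psi_j\rangle\le\gamma^2/3+2\lambda\gamma .$$
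Thus $\gamma/3\ge\delta-3\lambda$. The support of $f$ has density at least $\delta\beta/3\ge\delta(\delta-\lambda)(\delta-3\lambda)$. ∎

## 4. The code on one star

We work in the ring $\mathbb F[x,y,z]=\mathbb F[x,y,w]$ and use three notions of degree.

* The *row degree* is the degree in $x$, in the coordinates $(x,y,z)$.
* The *column degree* is the degree in $y$, in the coordinates $(x,y,w)$.
* The *weight* is the total degree in $(y,z)$, or equivalently in $(y,w)$, with $x$ not counted.

All three are additive under products. The involution $(x,y,z)\mapsto(y,x,w)$ exchanges rows with columns, and row degree with column degree.

A polynomial is *reduced* if it has degree less than $q$ in each of $x,y,z$. Every function on $\mathbb F^3$ is given by a unique reduced polynomial. The degree of a rational function in $y,z$ is the total degree of its numerator minus that of its denominator.

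**Lemma 3.** *If $F$ has row degree at most $a$ and column degree at most $b$, then*
$$F=\sum_{r=0}^aF_r\,w^r,\qquad F_r\in\mathbb F(y,z),\quad\deg F_r\le b.$$
*In particular, $F$ has weight at most $a+b$.*

*Proof.* Write $F$ in the coordinates $(x,y,w)$ and substitute $x=z/y+w/y$. Both $z/y$ and $1/y$ have degree at most $0$, so every resulting coefficient has degree at most $b$. Over $\mathbb F(y,z)$, passing from $x$ to $w$ is an affine change of variable, so the degree in $w$ is at most $a$. The last claim follows because $w$ has weight $1$. ∎

The key lemma says that low degree on the finitely many rows and columns implies low formal degree.

**Lemma 4.** *Let $q$ be prime and $a+b\le q-2$. Suppose a reduced polynomial $F$, viewed as a function, has degree at most $a$ on every row and at most $b$ on every column. Then $F$ has row degree at most $a$ and column degree at most $b$.*

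*Proof.* For $r>a$, the coefficient of $x^r$ is reduced and vanishes on $\mathbb F^2$. So the row degree is at most $a$.

Suppose first that $F$ has weight less than $q$. Its restriction to each column is then a polynomial of degree less than $q$, hence of degree at most $b$. Let $\partial=\partial_y+x\partial_z$, which is the $y$-derivative in the coordinates $(x,y,w)$. Then $\partial^{b+1}F$ vanishes on $\mathbb F^3$. It is reduced, because its row degree is at most $a+b+1<q$. So $\partial^{b+1}F=0$. The column degree of $F$ is less than the characteristic, so it is at most $b$, as required. By Lemma 3, the weight is then at most $a+b\le q-2$. **Thus no $F$ satisfying the hypothesis has weight exactly $q-1$.**

Now suppose $F$ has weight at least $q$. Translations in $y$ and $z$ permute the rows and permute the columns, shifting their parameters. So
$$F(x,y+1,z)-F(x,y,z)\qquad\text{and}\qquad F(x,y,z+1)-F(x,y,z)$$
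also satisfy the hypothesis. Since all exponents are less than the characteristic, the top-weight part of $F$ has a nonzero derivative in $y$ or in $z$. Hence one of these differences lowers the weight by exactly one. Repeating, we reach weight $q-1$, a contradiction. ∎

Call a function on a star a *view* if it has degree at most $d$ on all rows and columns.

**Proposition 5.** *Assume the hypotheses of Theorem 1(5), and put $\varepsilon=\eta^3/2$. Let $X,Y:\mathbb F^3\to\mathbb F$ have degree at most $d$ on all rows and on all columns, respectively. Suppose they differ on at most an $\varepsilon$ fraction of the points. Then some view equals $X$ on all but a $2\eta$ fraction of the rows, and equals $Y$ on all but a $2\eta$ fraction of the columns.*

*Proof.* Put $e=\lceil\eta q\rceil-1$ and $D=d+e$. Then $3D+2e<q$, and in particular $2D\le q-2$.

**Step 1: an error locator.** There are $(e+1)^2(e+2)/2>\varepsilon q^3$ monomials in $x,y,z$ of row degree at most $e$ and weight at most $e$. So some nonzero combination $E$ of them vanishes wherever $X\neq Y$. Its row and column degrees $e_1,e_2$ are at most $e$. By Lemma 4, the function $EX=EY$ is given by a polynomial $P$ of row degree at most $d+e_1$ and column degree at most $d+e_2$. From here on, the argument is symmetric in rows and columns.

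Write $P/E=P_0/E_0$ in lowest terms. Let $\ell(y,z)$ be the leading coefficient of $E$ in $x$. By Lemma 3, $\deg\ell\le2e$, so $\ell$ vanishes on at most a $2e/q<2\eta$ fraction of the rows.

On every row, $P=EX$ as polynomials in $x$, since $D<q$. On a row with $\ell\ne0$, each factor of $E$ has nonzero leading coefficient. Cancelling the common factor gives
$$P_0=E_0X\quad\text{as polynomials in }x,\text{ on every row with }\ell\ne0.\tag{3}$$

If $E_0$ is constant, then $P/E$ is a polynomial with both degrees at most $d$. By (3) and its column analogue, it is the required view.

**Step 2: $E_0$ is constant.** Suppose not. By symmetry, assume that its row degree $a$ is at least its column degree. Then $a\ge1$ by Lemma 3. Let $a'\le D$ be the row degree of $P_0$. By Gauss's lemma, the resultant
$$R(y,z)=\operatorname{Res}_x(E_0,P_0)$$
is a nonzero polynomial.

*Its degree is small.* The substitution $w=yx-z$ gives $R=y^{aa'}\operatorname{Res}_w(E_0,P_0)$. The latter resultant is homogeneous of degree $a'$ in the coefficients of $E_0$, and of degree $a$ in those of $P_0$. By Lemma 3, these coefficients have degrees at most $a$ and $D$, respectively. Hence
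$$\deg R\le aa'+a'a+aD\le3aD .$$

*It has many zeros.* By Sylvester's formula, $R$ is the determinant of the coefficient vectors of $x^rE_0$ $(0\le r<a')$ and $x^rP_0$ $(0\le r<a)$. Fix a point of $\mathbb F^2$ with $\ell\ne0$. By (3), all these polynomials become multiples of one polynomial of degree $a$, so the matrix has corank at least $a$ there. After an invertible constant recombination, $a$ of the vectors vanish at that point. Thus $R$ vanishes there to order at least $a$.

So $T=\ell^aR$ is nonzero, vanishes to order at least $a$ on all of $\mathbb F^2$, and has degree at most $a(2e+3D)<aq$. This is impossible, by the following special case of the multiplicity bound of [DKSS]. Write $T=(y^q-y)^cT'$ with $c$ maximal. Some $T'(y_0,z)$ with $y_0\in\mathbb F$ is nonzero, and it vanishes to order at least $a-c$ at every $z\in\mathbb F$. Hence $\deg T\ge cq+(a-c)q=aq$. ∎

## 5. Local testability

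Assume the hypotheses of Theorem 1(5), and assign a view to every star. The views on the $k$-stars combine into a function $f_k:G\to\mathbb F$.

A $k$-line is *disputed* if its two stars give it different values, that is, if $f_i$ and $f_j$ differ somewhere on it. The assignment is *stable* if no change of a single view lowers the number of disputed lines. Let $\chi_k$ indicate the union of the disputed $k$-lines, define $r_k$ as in (2), and put
$$\beta=\sum_k\mathbb E\chi_k=\sum_k\mathbb Er_k=\frac qN\cdot\#\{\text{disputed lines}\}.$$

**Lemma 6.** *A stable assignment has $\beta=0$ or $\beta>1/q$.*

*Proof.* On a disputed $k$-line, $f_i\ne f_j$ on at least a $\delta$ fraction of the points. At each such point $f_k$ differs from one of them, so $\chi_i+\chi_j\ge1$. Thus $\delta\,\mathbb E\chi_k\le\langle\chi_k,\chi_i+\chi_j\rangle$. Summing over $k$ and using (2),
$$\delta\beta\le2\sum_{i<j}\langle\chi_i,\chi_j\rangle\le2\lambda\beta+2\sum_k\mathbb Er_k^2 .$$

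Consider a $k$-star whose rows are $i$-lines and whose columns are $j$-lines. There $X=f_j$ has degree at most $d$ on rows and $Y=f_i$ has degree at most $d$ on columns. They differ only where $\chi_k=1$. If $A_k\chi_k\le\varepsilon$ on this star, Proposition 5 supplies a view that leaves at most a $2\eta$ fraction of its lines disputed. Stability then gives $r_k\le2\eta$. Since always $r_k\le1$, we have everywhere
$$r_k^2\le2\eta\,r_k+\varepsilon^{-2}(A_k\chi_k)^2 .$$

Lemma 2(b) gives $\sum_k\|A_k\chi_k\|^2\le\beta^2+9\beta/q$. If $0<\beta\le1/q$, these inequalities combine to give
$$\delta\le2\lambda+4\eta+2\varepsilon^{-2}\Big(\beta+\frac9q\Big)\le2\lambda+4\eta+\frac{80}{\eta^6q}\le0.01+0.2+0.4 .$$
This contradicts $\delta>2/3$. ∎

**Proof of part 5.** Codewords are always accepted. Suppose $f$ has degree greater than $d$ on exactly $v$ of the $3N/q$ lines. On such a line, the interpolant of the first $d+1$ queries differs from $f$ somewhere, and the last query finds a difference with probability at least $1/q$. So the rejection probability $p$ is at least $v/(3N)$.

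Give each star the restriction of $f$ if that is a view, and the zero view otherwise. At most $2v$ stars are of the second kind, so at most $4q^2v$ lines are disputed. Now change one view at a time, as long as this lowers the number of disputed lines. After at most $4q^2v$ changes the assignment is stable, with
$$\beta\le4q^3v/N\le12q^3p.$$

If $\beta>0$, Lemma 6 gives $p>1/(12q^4)$, which suffices. If $\beta=0$, then $f_1=f_2=f_3$ is a codeword. It agrees with $f$ outside at most $2v+4q^2v\le6q^2v$ stars, each of size $q^3$. Hence
$$\operatorname{dist}(f,C_d)\le6q^5v/N\le18q^5p .$$
This completes the proof of Theorem 1. ∎

## 6. Two optional variations

### 6.1 Avoiding resultants

Suppose in addition that $4d\le(1-10\eta)q$. With $\eta=\min\{1/20,(q-4d)/(10q)\}$, this still covers every prime case of $(*)$. Step 2 can then be replaced by the following argument, which builds a second error locator from the numerator.

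Suppose $E_0$ has an irreducible factor $F$. By symmetry, assume $F$ has positive row degree, so $F\nmid\ell$. Write $E=F^cE'$ with $F\nmid E'$, and put $L=\ell P_0E'$. Then $F\nmid LP_0$.

By (3), $\ell P_0$ vanishes at every zero of $F$ in $\mathbb F^3$. So $L$ vanishes at every zero of $E$, and therefore $LX=LY$. By Lemma 4, this function is a polynomial $M$ of row degree at most $2d+2e$ and column degree at most $2d+4e$.

The polynomials $ME$ and $LP$ agree on $\mathbb F^3$. Both are reduced by Lemma 3, since $4d+8e<q$. So they are equal, and $ME_0=LP_0$. This gives $F\mid LP_0$, a contradiction. ∎

### 6.2 Prime powers

Sections 2–5 use primality only in Lemma 4, which they apply with $a,b\le D<q/3$. The following lemma therefore extends Theorem 1(5) to prime powers, with the same constants.

**Lemma 7.** *The conclusion of Lemma 4 holds for every prime power $q$ if $a,b<q/3$.*

*Proof.* The row degree is at most $a$, as before. Induct on the weight, the case $F=0$ being trivial. For $u,v\in\mathbb F$, the difference $F(x,y+u,z+v)-F(x,y,z)$ satisfies the hypothesis and has smaller weight. So it has column degree at most $b$ and weight at most $a+b$. It has degree less than $q$ in each of $u,v$, so by interpolation these bounds hold for indeterminates $u,v$.

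Write $F=\sum c_{rs}(x)y^rw^s$ and replace $v$ by $xu-v$. We find that
$$\sum_{r,s} c_{rs}(x)\big[(y+u)^r(w+v)^s-y^rw^s\big]$$
has degree at most $b$ in $y$ and at most $a+b$ in $w$. Different pairs $(r,s)$ contribute different monomials. So whenever $c_{rs}\ne0$, the following hold.

* If $s>0$, then $r\le b$. (Consider $y^rv^s$.)
* If $r>0$, then $s\le a+b$. (Consider $u^rw^s$.)
* If $r>2b$, then $r$ is a power of the characteristic. Indeed, $s=0$, and $(y+u)^r-y^r-u^r$ has degree at most $b$ in $y$, and by symmetry in $u$. Being homogeneous of degree $r$, it is zero.

Also $s<q$, since $F$ is reduced. Hence every term with $s>0$ has weight less than $q$. A term $c_{r0}(x)y^r$ with $r\ge q$ would then be the entire weight-$r$ part of $F$, contradicting reducedness. So $F$ has weight less than $q$.

Finally, suppose $c_{r0}\ne0$ for some $r>b$. Restricting to the columns shows that $c_{r0}$ vanishes on $\mathbb F$. But $c_{r0}$ is the coefficient of $y^r$ in $F(x,y,xy)$, so
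$$\deg c_{r0}\le a+r\le a+\max\{2b,q/2\}<q .$$
This is a contradiction, so the column degree is at most $b$. ∎
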